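\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbf{D}^{2}_{\mathcal{F}}}
\newcommand{\LL}{\mathbf{L}^{2}_{\mathcal{F}}}
\newcommand{\AAA}{\mathbf{A}^{2}_{\mathcal{F}}}
\newcommand{\EG}{\mathcal{E}^{g_{\Gamma}}}

\begin{document}

\title{Reflected BSDE with a Constraint:\\ a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the theorem of Peng and
Xu on the smallest solution of a reflected BSDE with a closed, possibly
nonconvex, constraint. Penalization and the monotonic limit theorem are
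replaced by a minimizing sequence and an interpolation inequality, which
comes from one application of It\^o's formula. The same argument treats a
lower and an upper obstacle, and gives the Doob--Meyer decomposition of
$g_\Gamma$--supermartingales. For the upper obstacle we assume that the
equation has at least one solution, and an example shows that this cannot be
omitted.

\section{Introduction}

Reflected backward stochastic differential equations (BSDEs) go back to El
Karoui, Kapoudjian, Pardoux, Peng and Quenez (1997) \cite{EKPPQ}. In such an
equation an increasing process holds the solution on one side of an obstacle,
and the Skorokhod condition lets it act only at the obstacle. A form of this
condition suited to obstacles without path regularity was found in
\cite{PX2005}. With American options in incomplete markets in view, Peng and
Xu \cite{PX} added a constraint $(y_t,z_t)\in\Gamma_t$, where $\Gamma_t$ is
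only assumed closed. Their main result is the existence of the smallest
solution, for a lower obstacle (Theorem 4.1 there) and for an upper obstacle
(Theorem 4.2).\footnote{All numbers and comments concerning \cite{PX} refer
to its arXiv text. We have not compared it with the journal version.}

The difficulty is to keep the constraint in a limit. Since $\Gamma_t$ is not
convex, weak convergence of the martingale integrands $z^n$ is not enough.
The usual answer is the monotonic limit theorem of Peng (1999) \cite{P99},
extended in \cite{PX2005} and \cite{Kl}. Its proof constructs the limit
process, cuts out the large jumps of that process by stopping times, and
estimates $z^n-z$ on the remaining intervals. In \cite{PX} this method is
combined with penalization and with the existence and comparison theory of
reflected BSDEs. For a lower obstacle one can also put the obstacle into the
constraint and quote \cite{P99} (see \cite[Section 4.3]{PX}), but the work is
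then done by the same limit theorem.

There are two other approaches. Duality applies to convex constraints (cf.
\cite{CKS}, \cite{BPT}). Direct minimization over supersolutions is the one
closest to ours. Drapeau, Heyne and Kupper (2013) \cite{DHK} carried it out
for coefficients convex in $z$, and we borrow their scheme of a decreasing
sequence, convex combinations and right limits. Heyne, Kupper and Mainberger
(2014) \cite{HKM} replaced convexity by a normalization of the coefficient.
They build a uniformly convergent minimizing sequence by Zorn's lemma, in
order to apply a theorem of Barlow and Protter \cite{BP}.

Our point is that neither uniform convergence nor a study of jumps is needed.
For solutions with the same terminal value and a common a priori bound,
\[
\Big(E\int_0^T|z^n_t-z^m_t|\,dt\Big)^2\le
c\,\Big(E\int_0^T|y^n_t-y^m_t|^2dt\Big)^{1/2}.
\]
The proof takes a few lines (Lemma \ref{interp}). It adapts an idea from PDEs
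with measure data, where Boccardo and Murat \cite{BM} obtain convergence of
gradients by testing the equation with a bounded function of $u_n-u$. Given
this inequality, it is enough to minimize $E\int_0^Ty_t\,dt$. We use no
penalization, no stopping time and no result on reflected or constrained
BSDEs.

The lower obstacle theorem is obtained in full. The upper obstacle theorem is
stated in \cite{PX} without assuming that any solution exists, and in that
form it is false (Example \ref{counter}). We prove it under that assumption,
which is necessary, and which appears in \cite[Remark 4.3]{PX} for
constraints depending on $y$.

Section 2 fixes the notation. Section 3 states and proves the two existence
theorems, and Section 4 derives the decomposition of
$g_\Gamma$--supermartingales. The textbook results that we use are stated in
the appendix.

\section{BSDE with constraint $\Gamma$: admissible processes}

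Let $B$ be a $d$--dimensional Brownian motion on $(\Omega,\mathcal F,P)$,
with augmented natural filtration $(\mathcal F_t)$, and fix $T>0$. We use the
following spaces of processes on $[0,T]$:
\begin{itemize}
\item $\LL$: progressively measurable $\varphi$, with values in $\R$ or
$\R^d$, such that $\|\varphi\|_2<\infty$, where
$\|\varphi\|_p^p=E\int_0^T|\varphi_t|^pdt$;
\item $\DD$: real adapted RCLL $\varphi$ with
$E[\sup_t|\varphi_t|^2]<\infty$;
\item $\AAA$: increasing processes in $\DD$ that start from $0$.
\end{itemize}
We write $dK\le dK'$ if $K'-K$ is increasing, and $\mathcal V[V]$ for the
total variation of $V$ on $[0,T]$. ``A.e.'' means outside a $dP\times
dt$--null set. An a.e.\ inequality between RCLL processes holds a.s.\ for all
$t<T$, and for the left limits at all $t\in(0,T]$.

Throughout, $X\in\mathbf L^2(\mathcal F_T)$, and the coefficient $g$ and the
constraint $\Gamma$ satisfy
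\begin{gather}
g(\cdot,y,z)\in\LL,\qquad
|g(t,y,z)-g(t,y',z')|\le\mu(|y-y'|+|z-z'|),\label{Lip}\\
\Gamma_t(\omega)\text{ is a closed subset of }\R\times\R^d.\label{Gamma}
\end{gather}
The obstacles $L$ and $U$ are processes with values in $[-\infty,+\infty]$.
No regularity or integrability is asked of them.

\begin{definition}\label{adm}
A quadruple $(y,z,A,K)\in\DD\times\LL\times(\AAA)^2$ is \emph{admissible} if
\begin{itemize}
\item[(a)] for $t\in[0,T]$,
\[
y_t=X+\int_t^Tg(s,y_s,z_s)ds+(A_T-A_t)-(K_T-K_t)-\int_t^Tz_sdB_s;
\]
\item[(b)] $(y,z)\in\Gamma$ and $y\le U$ a.e.;
\item[(c)] for each $w\in\DD$ with $w\le U$ a.e., we have a.s.\
$w_{t-}\le y_{t-}$ for $dK$--almost all $t$.
\end{itemize}
In this case we also call $y$ admissible.
\end{definition}

\begin{remark}\label{sko}
Given (b), condition (c) is the generalized Skorokhod condition of
\cite{PX2005}:
\begin{equation}\label{SkU}
\int_0^T(U^*_{t-}-y_{t-})dK_t=0\quad\text{a.s., for all }U^*\in\DD
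\text{ with }y\le U^*\le U\text{ a.e.}
\end{equation}
Indeed, take $w=U^*$ in one direction and $U^*=w\vee y$ in the other.
\end{remark}

\begin{remark}\label{noU}
If $U\equiv+\infty$, the choice $w=y+1$ shows that (c) means $K=0$. The
admissible processes are then called \emph{$\Gamma$--constrained
$g$--supersolutions}. Only this case is needed for the lower obstacle.
\end{remark}

\section{$g_\Gamma$--reflected BSDEs}

\subsection{The existence theorems}

The two definitions below are Definitions 4.1 and 4.2 of \cite{PX}, with
$\Gamma$ allowed to depend on $y$.\footnote{The inequalities $y\le U^*\le U$
in (\ref{SkU}) are misprinted in Definition 4.2 of \cite{PX}. We read them as
they are used in its Section 4.4.}

\begin{definition}\label{deflow}
A \emph{$g_\Gamma$--reflected solution with lower obstacle $L$} is a
quadruple $(y,z,A,\bar A)\in\DD\times\LL\times(\AAA)^2$ such that
\begin{itemize}
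\item[(i)] $(y,z)\in\Gamma$ a.e.\ and, with $C=A+\bar A$,
\[
y_t=X+\int_t^Tg(s,y_s,z_s)ds+C_T-C_t-\int_t^Tz_sdB_s,\qquad t\in[0,T];
\]
\item[(ii)] $y\ge L$ a.e., and $\int_0^T(y_{t-}-L^*_{t-})d\bar A_t=0$ a.s.\
for all $L^*\in\DD$ with $L\le L^*\le y$ a.e.;
\item[(iii)] $y\le y'$ on $[0,T]$, a.s., whenever $(y',z',A',\bar A')$
satisfies (i) and (ii).
\end{itemize}
\end{definition}

\begin{theorem}\label{lower}
Assume (\ref{Lip}) and (\ref{Gamma}), and that some $\Gamma$--constrained
$g$--supersolution $y^*$ with $y^*_T=X$ satisfies $y^*\ge L$ a.e. Then a
$g_\Gamma$--reflected solution with lower obstacle $L$ exists. The processes
$y$, $z$ and $A+\bar A$ are unique, and there is a solution whose measure
$d\bar A$ dominates that of every other solution.
\end{theorem}

\begin{remark}
The definition does not fix the splitting of $C$, since mass can always be
moved from $\bar A$ to $A$. The last assertion, which is an addition to
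\cite{PX}, selects the splitting that assigns to the obstacle all that the
Skorokhod condition permits.
\end{remark}

\begin{definition}\label{defup}
A \emph{$g_\Gamma$--reflected solution with upper obstacle $U$} is an
admissible quadruple with $\mathcal V[A-K]=\mathcal V[A+K]$ whose first
component is the smallest among all such quadruples.
\end{definition}

\begin{theorem}\label{upper}
Assume (\ref{Lip}) and (\ref{Gamma}). The $g_\Gamma$--reflected solution with
upper obstacle $U$ exists if and only if an admissible quadruple exists. It
is then unique.
\end{theorem}

Both theorems follow from one statement.

\begin{proposition}\label{core}
If there is an admissible process, then there is a smallest one.
\end{proposition}

\subsection{The smallest admissible process: Proof of Proposition \ref{core}}

We show that admissibility is preserved by minima and by monotone limits. The
key is the following inequality.

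\begin{lemma}\label{interp}
Let $x_t=x_0+V_t+\int_0^t\zeta_sdB_s$ belong to $\DD$, where $\zeta\in\LL$
and $V$ is adapted, RCLL and of integrable variation. If $x_T=0$, then
\[
\|\zeta\|_1^2\le2\pi\sqrt T\;\|x\|_2\;E\mathcal V[V].
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $f(r)=\int_0^r\arctan(u/\varepsilon)du$. Then
$f\ge f(0)=0$, $|f'|\le\pi/2$ and $f''(r)=\varepsilon/(\varepsilon^2+r^2)$.
Taking expectations in It\^o's inequality (\ref{ito}) gives
\[
E\int_0^Tf''(x_t)|\zeta_t|^2dt\le\pi E\mathcal V[V].
\]
By the Cauchy--Schwarz inequality,
\[
\|\zeta\|_1^2\le\pi E\mathcal V[V]\cdot E\int_0^T\frac{dt}{f''(x_t)}
=\pi E\mathcal V[V]\,\Big(\varepsilon T+\frac{\|x\|_2^2}{\varepsilon}\Big).
\]
Take the infimum over $\varepsilon$.
\end{proof}

Next comes the standard a priori estimate.

\begin{lemma}\label{apriori}
For an admissible quadruple set
\[
W=\int_0^T|g(t,y_t,z_t)|dt+A_T+K_T,\qquad
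N^2=E[\sup_t|y_t|^2+K_T^2]+\|g(\cdot,0,0)\|_2^2.
\]
Then $\|z\|_2^2+E[W^2]\le cN^2$, where $c$ depends only on $\mu$ and $T$.
\end{lemma}

\begin{proof}
Solving (a) at $t=0$ for $A_T$ and using (\ref{Lip}), we get
$E[W^2]^{1/2}\le c_1(N+\|z\|_2)$. Apply (\ref{ito}) to $y$ with $f(r)=r^2$.
Since $\int y_-z\,dB$ is a martingale by the Burkholder--Davis--Gundy
inequality,
\[
\|z\|_2^2\le E[X^2]+2E[W\sup_t|y_t|]\le N^2+2c_1N(N+\|z\|_2).
\]
Hence $\|z\|_2\le c_2N$, and the bound on $W$ follows.
\end{proof}

As in potential theory, a minimum of supersolutions is a supersolution. The
Skorokhod condition survives this operation.

\begin{lemma}\label{min}
If $(y^i,z^i,A^i,K^i)$, $i=1,2$, are admissible, there is an admissible
quadruple $(y,z,A,K)$ with $y=y^1\wedge y^2$ and $dK\le dK^1$.
\end{lemma}

\begin{proof}
Let $D=\{y^1_->y^2_-\}$. Since $y=y^1-(y^1-y^2)^+$, Tanaka's formula
(\ref{tanaka}) gives $dy=1_{D^c}dy^1+1_Ddy^2-d\Lambda$ with $\Lambda$
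increasing. Condition (c) for $y^2$, with $w=y^1$, says that $1_DdK^2=0$. Put
\[
z=1_{D^c}z^1+1_Dz^2,\qquad dA=1_{D^c}dA^1+1_DdA^2+d\Lambda,\qquad
dK=1_{D^c}dK^1.
\]
The pair $(y,z)$ equals $(y^1,z^1)$ a.e.\ on $D^c$ and $(y^2,z^2)$ a.e.\ on
$D$. This gives (a) and (b), and (a) shows that $E[A_T^2]<\infty$. Finally
(c) is inherited from $y^1$, because $y_-=y^1_-$ on $D^c$.
\end{proof}

\begin{lemma}\label{closed}
Let $(y^n,z^n,A^n,K^n)$ be admissible, with $dK^{n+1}\le dK^n$. Suppose that
the sequence $(y^n)$ is monotone and lies between two elements of $\DD$. Then
$\hat y=\lim_ny^n$ is a.e.\ equal to an admissible process.
\end{lemma}

\begin{proof}
\emph{The constraint.} By Lemma \ref{apriori}, $\|z^n\|_2$ and $E[W^n]$ are
bounded. The process $y^n-y^m$ vanishes at $T$, and its finite variation part
has variation at most $W^n+W^m$. Also $\|y^n-\hat y\|_2\to0$ by dominated
convergence. So by Lemma \ref{interp}, $(z^n)$ is a Cauchy sequence for
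$\|\cdot\|_1$. Its limit $z$ is in $\LL$ by Fatou's lemma. A subsequence
converges a.e.\ and $\Gamma_t$ is closed, so $(\hat y,z)$ satisfies (b). By
(\ref{Lip}), $\|g(\cdot,y^n,z^n)-g(\cdot,\hat y,z)\|_1\to0$.

\emph{The equation.} Let $K=\lim_nK^n$. Both $K$ and $K^n-K$ are increasing,
so $\sup_t|K^n_t-K_t|=K^n_T-K_T\downarrow0$ and $K\in\AAA$. Set
\[
R_t=-\int_0^tg(s,\hat y_s,z_s)ds+K_t+\int_0^tz_sdB_s,
\]
and define $R^n$ in the same way from $(y^n,z^n,K^n)$. Then
$y^n-R^n=y^n_0-A^n$ is nonincreasing in $t$.

Being bounded in $\LL$, the sequence $z^n$ converges to $z$ weakly in that
space. By Mazur's lemma there are finite convex combinations $\tilde z^n$ of
$z^n,z^{n+1},\dots$ with $\|\tilde z^n-z\|_2\to0$. Let $\tilde y^n$ and
$\tilde R^n$ be the combinations of the $y^k$ and of the $R^k$ with the same
weights. By Doob's inequality $E\sup_t|\tilde R^n_t-R_t|\to0$. Passing to a
subsequence, we have a.s.\ $\tilde R^n\to R$ uniformly, while
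$\tilde y^n_t\to\hat y_t$ for all $t$. Hence $\hat y-R$ is nonincreasing.

In particular the paths of $\hat y$ have one--sided limits and at most
countably many discontinuities. Put $y_t=\hat y_{t+}$ for $t<T$, and
$y_T=\hat y_T=X$. The filtration is right--continuous, so $y\in\DD$. Moreover
$y=\hat y$ a.e.\ and $A:=y_0-y+R\in\AAA$. Thus $(y,z,A,K)$ satisfies (a) and
(b).

\emph{The Skorokhod condition.} For $s<t$ we have
$\tilde y^n_{t-}\le\tilde y^n_s+\tilde R^n_{t-}-\tilde R^n_s$. Letting
$n\to\infty$ and then $s\uparrow t$ gives
$\limsup_n\tilde y^n_{t-}\le y_{t-}$. Let $w$ be as in (c). Since
$dK\le dK^n$, for $dK$--almost all $t$ we have $w_{t-}\le y^n_{t-}$ for every
$n$. For such $t$ also $w_{t-}\le\tilde y^n_{t-}$, and so $w_{t-}\le y_{t-}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $J(y)=E\int_0^Ty_tdt$, and let $j\ge-\infty$ be its infimum over the
admissible processes. Take a minimizing sequence and replace its terms by
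their successive minima. By Lemma \ref{min} we obtain admissible quadruples
with
\[
y^{n+1}\le y^n,\qquad dK^{n+1}\le dK^n,\qquad J(y^n)\downarrow j.
\]
The process $y^n-K^1$ solves (\ref{bsde}) with $\xi=X-K^1_T$,
$h(t,y,z)=g(t,y+K^1_t,z)$ and $C=A^n+K^1-K^n\in\AAA$. If $u$ is the solution
for the same $\xi$ and $h$ with $C=0$, Theorem \ref{comp} gives
$u+K^1\le y^n\le y^1$. So Lemma \ref{closed} provides an admissible $y$ with
$J(y)=j$.

Let $y'$ be any admissible process. Then $y\wedge y'$ is admissible, so
$J(y\wedge y')\ge J(y)$. This forces $y\le y'$ a.e., hence on $[0,T)$ by
right--continuity. At $T$ both processes equal $X$.
\end{proof}

\subsection{The lower obstacle: Proof of Theorem \ref{lower}}

Apply Proposition \ref{core} with $U\equiv+\infty$ and the closed sets
$\Gamma_t\cap\{(y,z):y\ge L_t\}$. The process $y^*$ is admissible, so there
is a smallest admissible process $y$, with quadruple $(y,z,C,0)$. If
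$(y',z',A',\bar A')$ satisfies (i) and (ii), then $(y',z',A'+\bar A',0)$ is
admissible. This proves (iii).

We now split $C$. For each $L^*$ as in (ii), consider the predictable set
$H(L^*)=\{y_-=L^*_-\}$. The Skorokhod condition says that $d\bar A$ is
carried by each of these sets. Let $\nu(S)=E\int_0^T1_S\,dC$, a finite
measure. Among the countable intersections of sets $H(L^*)$ there is one,
$H$, of least $\nu$--measure: intersect a minimizing sequence. Then
$\nu(H\setminus H(L^*))=0$ for every $L^*$, so
\[
d\bar A=1_H\,dC,\qquad dA=1_{H^c}\,dC
\]
defines a solution.

Any other solution has the same $y$ by (iii), the same $z$ because
$d[y,B]=z\,dt$, and hence the same $C$. Its measure $d\bar A'$ is carried by
$H$ and is at most $dC$. Therefore $d\bar A'\le d\bar A$. \hfill$\Box$

\begin{remark}
If $L$ is adapted and RCLL, one can take $H=\{y_-=L_-\}$. This set lies in
every $H(L^*)$, and equals $H(L^*)$ for $L^*=(L\vee(y-1))\wedge y$.
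\end{remark}

\begin{remark}
In \cite{PX}, $\bar A$ is the limit of the reflecting processes $\bar A^m$ of
reflected BSDEs in which the constraint is penalized. That limit can violate
(ii), which is why we split $C$ only at the end. Take $d=1$, $g=0$,
$\Gamma_t=\R\times\{0\}$, $X=1_{\{B_T>0\}}$ and $L=\frac12 1_{[0,T)}$.
Constrained supersolutions are adapted and nonincreasing, so $y=1$ on
$[0,T)$. Each $\bar A^m$ jumps at $T$ by $(\frac12-X)^+$, and so does their
uniform limit, although $y_{T-}>L_{T-}$.
\end{remark}

\subsection{The upper obstacle: Proof of Theorem \ref{upper}}

The condition is necessary by definition. If it holds, let $(y,z,A,K)$ be
given by Proposition \ref{core}. Replace $(A,K)$ by the Jordan decomposition
of $A-K$. This decreases $dA$ and $dK$, so the quadruple stays admissible,
and now $\mathcal V[A-K]=\mathcal V[A+K]$. Minimality determines $y$, hence
$z$ and $A-K$. The identity of variations then determines $A$ and $K$.
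\hfill$\Box$

\begin{example}\label{counter}
Let $d=1$, $g=0$, $\Gamma_t=\R\times\{0\}$, $U=B$ and $X=B_T$. These data
satisfy the hypotheses of \cite[Theorem 4.2]{PX}, but no admissible quadruple
exists. Otherwise $x=B-y$ would satisfy $x\ge0$, $x_T=0$, $dx=dB+dA-dK$ and,
by (c) with $w=B$, $\int_0^Tx_{t-}dK_t=0$. Then (\ref{ito}) would give
\[
0=E[x_T^2]\ge2E\int_0^Tx_{t-}dA_t+T>0.
\]
The step that fails in \cite{PX} is Lemma 4.2. The process $K^*$ built there
jumps at $T$ whether or not $y^*_{T-}$ is on the obstacle.
\end{example}

\begin{remark}
Here is a sufficient condition. Suppose that $U=U_0+V+\int\sigma\,dB$, where
$V$ is a difference of two elements of $\AAA$, $\sigma\in\LL$ and
$(U,\sigma)\in\Gamma$ a.e. Then $U1_{[0,T)}+X1_{\{T\}}$ is admissible for
every $X$.
\end{remark}

\section{$g_\Gamma$--supermartingale decomposition theorem}

Lemma \ref{closed} also gives Theorem 5.1 of \cite{PX}, without the nonlinear
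Doob--Meyer theorem of \cite{P99}. In this section $U\equiv+\infty$, and
``supersolution'' means $\Gamma$--constrained $g$--supersolution. If some
supersolution on $[0,t]$ has terminal value $\xi$, we denote the smallest one
by $\EG_{\cdot,t}[\xi]$.

\begin{theorem}
Let $Y\in\DD$. Suppose that, for all $0\le s<t\le T$, $\EG_{s,t}[Y_t]$ is
defined and $\EG_{s,t}[Y_t]\le Y_s$ a.s. Then there is a unique pair
$(Z,A)\in\LL\times\AAA$ such that $(Y,Z)\in\Gamma$ a.e.\ and
\[
Y_t=Y_T+\int_t^Tg(s,Y_s,Z_s)ds+A_T-A_t-\int_t^TZ_sdB_s,\qquad t\in[0,T].
\]
\end{theorem}

\begin{proof}
With $t_i=iT2^{-n}$, let $y^n=\EG_{\cdot,t_i}[Y_{t_i}]$ on $[t_{i-1},t_i)$
and $y^n_T=Y_T$. Supersolutions have no upward jumps, so
$y^n_{t_i-}\ge Y_{t_i}\ge y^n_{t_i}$. Hence $y^n$ is a supersolution. For the
same reason, $y^{n+1}$ on $[0,t_i)$, completed by the value $Y_{t_i}$ at
$t_i$, is a supersolution on $[0,t_i]$. By minimality
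$y^n\le y^{n+1}\le Y$.

Fix $t<T$, and let $s_n$ be the first $t_i$ greater than $t$. Then
\[
E[y^n_t]\ge E[Y_{s_n}]-(s_n-t)^{1/2}\|g(\cdot,y^n,z^n)\|_2.
\]
The right side tends to $E[Y_t]$, by Lemma \ref{apriori} and the
right--continuity of $Y$. Thus $y^n_t\uparrow Y_t$ a.s. By Lemma
\ref{closed}, $Y$ is a.e.\ equal to a supersolution with terminal value
$Y_T$. Both are RCLL, so they coincide. Uniqueness follows from
$d[Y,B]=Z\,dt$.
\end{proof}

\begin{remark}
The submartingale decompositions in \cite[Theorems 5.2 and 5.3]{PX} rely on
Theorem 4.2 there, and they also need a further hypothesis. With $g$ and
$\Gamma$ as in Example \ref{counter}, every bounded martingale is a
$g_\Gamma$--submartingale, since $\EG$ dominates conditional expectation.
Unless the martingale is constant, its integrand violates the constraint.
\end{remark}

\section{Appendix}

Besides Mazur's lemma and the inequalities of Doob and
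Burkholder--Davis--Gundy, the proofs use three classical results. For the
first two see \cite[Chapters II and IV]{Pr}.

Let $x_t=x_0+V_t+\int_0^t\zeta_sdB_s$, where $\zeta\in\LL$ and $V$ is
adapted, RCLL and of finite variation. If $f\in C^2(\R)$ is convex, the jump
terms in It\^o's formula are nonnegative, so
\begin{equation}\label{ito}
f(x_T)\ge f(x_0)+\int_0^Tf'(x_{t-})(dV_t+\zeta_tdB_t)
+\frac12\int_0^Tf''(x_t)|\zeta_t|^2dt.
\end{equation}
Tanaka's formula states that
\begin{equation}\label{tanaka}
x_t^+=x_0^++\int_0^t1_{\{x_{s-}>0\}}dx_s+\Lambda_t,
\end{equation}
where $\Lambda$ is adapted, RCLL and increasing, with $\Lambda_0=0$.

The third result concerns ordinary BSDEs (see \cite{PP}, \cite{EPQ} and
\cite[Section 1]{P99}). It serves only to bound the minimizing sequence from
below.

\begin{theorem}[Existence and comparison]\label{comp}
Let $h$ satisfy (\ref{Lip}) and let $\xi\in\mathbf L^2(\mathcal F_T)$. For
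each $C\in\AAA$ the equation
\begin{equation}\label{bsde}
u_t=\xi+\int_t^Th(s,u_s,v_s)ds+C_T-C_t-\int_t^Tv_sdB_s,\qquad t\in[0,T],
\end{equation}
has a unique solution $(u^C,v^C)\in\DD\times\LL$, and $u^C\ge u^0$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BP} M. T. Barlow and P. Protter (1990). On convergence of
semimartingales. \emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in
Math. 1426, 188--193.

\bibitem{BM} L. Boccardo and F. Murat (1992). Almost everywhere convergence
of the gradients of solutions to elliptic and parabolic equations.
\emph{Nonlinear Anal.} 19, 581--597.

\bibitem{BPT} B. Bouchard, D. Possama\"{\i} and X. Tan (2016). A general
Doob--Meyer--Mertens decomposition for $g$--supermartingale systems.
\emph{Electron. J. Probab.} 21; arXiv:1505.00597.

\bibitem{CKS} J. Cvitani\'c, I. Karatzas and H. M. Soner (1998). Backward
stochastic differential equations with constraints on the gains--process.
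\emph{Ann. Probab.} 26, 1522--1551.

\bibitem{DHK} S. Drapeau, G. Heyne and M. Kupper (2013). Minimal
supersolutions of convex BSDEs. \emph{Ann. Probab.} 41, 3973--4001.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C.
Quenez (1997). Reflected solutions of backward SDE's, and related obstacle
problems for PDE's. \emph{Ann. Probab.} 25, 702--737.

\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez (1997). Backward
stochastic differential equations in finance. \emph{Math. Finance} 7, 1--71.

\bibitem{HKM} G. Heyne, M. Kupper and C. Mainberger (2014). Minimal
supersolutions of BSDEs with lower semicontinuous generators. \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.} 50; arXiv:1110.3254.

\bibitem{Kl} T. Klimsiak (2013). BSDEs with monotone generator and two
irregular reflecting barriers. \emph{Bull. Sci. Math.} 137; arXiv:1810.03397.

\bibitem{PP} E. Pardoux and S. Peng (1990). Adapted solution of a backward
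stochastic differential equation. \emph{Systems Control Lett.} 14, 55--61.

\bibitem{P99} S. Peng (1999). Monotonic limit theorem of BSDE and nonlinear
decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related
Fields} 113, 473--499.

\bibitem{PX2005} S. Peng and M. Xu (2005). The smallest $g$--supermartingale
and reflected BSDE with single and double $L^2$ obstacles. \emph{Ann. Inst.
H. Poincar\'e Probab. Statist.} 41, 605--630.

\bibitem{PX} S. Peng and M. Xu. Reflected BSDE with a constraint and its
applications in incomplete market. arXiv:math/0611869. Journal version:
\emph{Bernoulli} 16 (2010), 614--640.

\bibitem{Pr} P. Protter (2005). \emph{Stochastic Integration and Differential
Equations}, 2nd edition. Springer.

\end{thebibliography}

\end{document}
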